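\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsthm,amssymb,enumitem,hyperref}
\usepackage[margin=2.7cm]{geometry}
\setlist[enumerate]{label=\normalfont(\roman*), leftmargin=2pc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
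\newcommand{\proofsection}[1]{\par\medskip\noindent\underline{#1:}\ }

\begin{document}
\title{The Growth of Mutation Classes of Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Fano polygon we determine the asymptotic number of polygons of volume at most $X$ in its mutation class. Up to a positive constant it is $1$, $(\log X)^2$, $(\log X)^{2n-3}$, $X^{1/2}$ or $X$, where $n$ is the number of primitive $T$-cones. The quiver of the polygon decides which case occurs. The first case is Prince's classification of polygons of finite mutation type, and the second is Zagier's count of Markov triples.
\end{abstract}
\maketitle

\section{Introduction}

A lattice polygon is \emph{Fano} if the origin is an interior point and every vertex is primitive. Mutation, introduced by Akhtar--Coates--Galkin--Kasprzyk~\cite{ACGK}, is an operation on such polygons which relates different toric degenerations of one del~Pezzo surface. Kasprzyk--Nill--Prince~\cite{KNP} attached to a Fano polygon $P$ a quiver $Q_P$ which mutates along with it. Prince~\cite{Prince} proved that the mutation class of $P$ is finite precisely when $Q_P$ has mutation type $A_1^n$, $A_2$, $A_3$ or $D_4$. Mandel~\cite{Mandel} has a parallel classification of rank two cluster varieties.

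These results do not say how large the other classes are. Let $\cN_P(X)$ be the number of polygons of normalised volume at most $X$, up to $\GL_2(\ZZ)$, which are mutation equivalent to $P$. The class of $\PP^2$ is indexed by Markov triples, and there Zagier's theorem~\cite{Zagier} gives $\cN_P(X)\sim c(\log X)^2$. We know of no earlier asymptotic formula for the class of any other smooth del~Pezzo surface.

Our main result, \textbf{Theorem~\ref{thm:main}}, is an asymptotic formula for $\cN_P(X)$ for every Fano polygon. The count is asymptotic to $cX$ if some quiver in the class contains an oriented octahedron. Failing that, it is asymptotic to $cX^{1/2}$ if some quiver in the class has a double arrow. Every remaining infinite class, other than that of $\PP^2$, satisfies $\cN_P(X)\sim c(\log X)^{2n-3}$, where $n$ is the number of vertices of $Q_P$. The constants are positive; we do not evaluate them or give error terms.

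For a smooth del~Pezzo surface of degree $d$ the rate is $X^{1/2}$ if $5\le d\le 8$ and $X$ if $d\le4$. The same threshold appears in work of Urz\'ua--Z\'u\~niga~\cite{UZ}, who show that every Wahl singularity occurs on a degeneration in degree $d$ if and only if $d\le 4$.

The proof encodes a polygon by a single marked continued fraction, in the spirit of the marked Wahl chains of~\cite{UZ}. The continued fraction satisfies an equation in $\PSL_2(\ZZ)$, which comes from the affine manifolds of Gross--Hacking--Keel~\cite{GHK1}. We study its solutions using cancellation diagrams, as in Makanin~\cite{Makanin}, and curves dual to an action on a tree, as in Culler--Shalen~\cite{CS}. In the logarithmic case we reduce to Mirzakhani's count of simple closed curves~\cite{Mirzakhani}. That step draws on three earlier ideas: the forks of Warkentin~\cite{Warkentin}, the description of acyclic cluster algebras by curves due to Felikson--Tumarkin~\cite{FT}, and the approach of McShane--Rivin~\cite{MR} to Zagier's theorem.

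\section{Quivers and configurations}

We begin with our conventions and the results we quote. Let $N$ be a lattice of rank two. Its dual $M=\ZZ^2$ has basis $e_1,e_2$ and determinant $\wedge$. For a primitive vector $w\in M$ put
\[
\tau_w(x)=x+(x\wedge w)w,\qquad \mu_w(x)=x+\max(0,x\wedge w)w.
\]

\begin{dfn}
A \emph{configuration} is a multiset $\bw=\{w_1,\dots,w_n\}$ of primitive vectors in $M$. Its quiver has exchange matrix $b_{ij}=w_i\wedge w_j$. The \emph{mutation} at $w_k$ replaces $w_k$ by $-w_k$ and applies $\mu_{w_k}$ to the other vectors; it induces quiver mutation. Configurations are \emph{equivalent} if they are related by mutations and $\SL_2(\ZZ)$.
\end{dfn}

A \emph{double arrow} is a pair with $|b_{ij}|=2$. A configuration is \emph{acyclic} if it lies in an open half-plane, in which case its quiver has no oriented cycle. The configuration $\bo$ consists of two copies each of $e_1$, $e_2$ and $-e_1-e_2$. Its quiver is the \emph{oriented octahedron}, and every configuration with this quiver is an $\SL_2(\ZZ)$-translate of $\bo$. A configuration is \emph{octahedral} if it is equivalent to one containing $\bo$.

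Let $P\subset N_\RR$ be a Fano polygon and put $h_P(u)=-\min_{x\in P}\langle u,x\rangle$. An edge of lattice length $l$ with primitive inner normal $w$ carries $\lfloor l/h_P(w)\rfloor$ \emph{primitive $T$-cones}. Let $\bw_P$ contain one copy of $w$ for each of them, and let $Q_P$ be its quiver; we include no frozen vertices. Mutations of $P$ with primitive factor correspond to the vectors $w\in\bw_P$. The mutated polygon $P'$ satisfies $h_{P'}\circ\mu_w=h_P$, and $\bw_{P'}$ is the mutation of $\bw_P$. The normalised volume is
\begin{equation}\label{eq:vol}
\Vol(P)=\sum_{w\in\bw_P}h_P(w)^2+\rho,
\end{equation}
where the volume $\rho\ge0$ of the residual cones is invariant under mutation. For these facts see \cite{ACGK,AK,KNP}.

\begin{thm}\label{thm:quivers}
\leavevmode
\begin{enumerate}
\item The class of $P$ is finite if and only if $Q_P$ has mutation type $A_1^n$, $A_2$, $A_3$ or $D_4$. It is finite whenever $Q_P$ has Dynkin mutation type \cite{Prince}.
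\item A quiver not of Dynkin mutation type, such as an acyclic extended Dynkin quiver, mutates to one with some $|b_{ij}|\ge2$ \cite{FZ}.
\item Mutation equivalent quivers without oriented cycles have the same underlying multigraph \cite{CK}.
\item The oriented octahedron, which arises from a triangulation of the four-punctured sphere, has finite mutation class \cite{FST}.
\end{enumerate}
\end{thm}

\begin{eg}\label{eg:T}
Polygons with $\rho=0$ are called \emph{$T$-polygons}. They form ten classes, one for each family of smooth del~Pezzo surfaces, and the degree is $12-n$ \cite{KNP}. The class with $n=3$ is that of $\PP^2$.

The five classes with $4\le n\le7$ are represented by the convex hulls of $(\pm1,0)$, $(0,1)$, $(a,-1)$, $(b,-1)$, for $(a,b)=(0,0)$, $(1,1)$, $(0,1)$, $(-1,1)$, $(-1,2)$. In each of these the normals $(\pm1,-1)$ give a double arrow.

The classes with $n\ge8$ are octahedral. For $n=8$, mutate the square $[-1,1]^2$ once. For $n=9,10,11$, take the triangles with normals $e_1,e_2,-e_1-e_2$ at heights $(1,1,1)$, $(1,1,2)$, $(1,2,3)$.
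\end{eg}

Let $(Y,D)$ be a smooth projective surface with a singular nodal anticanonical curve. A \emph{toric model} presents a corner blow-up of $(Y,D)$ as the blow-up of a toric surface at smooth points of its boundary. The rays of the divisors containing these points form a configuration.

\begin{thm}[{\cite[Proposition~3.27]{HK}}]\label{thm:HK}
Any two toric models of $(Y,D)$ are related by corner blow-ups and elementary transformations. Hence their configurations are related by mutations and $\GL_2(\ZZ)$.
\end{thm}

We also need two equidistribution theorems.

\begin{thm}\label{thm:equi}
The following limits hold in the vague topology as $T\to\infty$.
\begin{enumerate}
\item Let $O$ be the mapping class group orbit of an essential simple closed curve on a sphere with $n+1\ge4$ punctures. The counting measure of $T^{-1}O$, divided by $T^{2n-4}$, tends to a positive multiple of the Thurston measure on measured laminations \cite[Theorem~6.4]{Mirzakhani}.
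\item The counting measure of $T^{-1}\SL_2(\ZZ)$, divided by $T^2$, tends to a smooth measure on the cone of matrices of rank one \cite{Maucourant}.
\end{enumerate}
\end{thm}

\section{Seeds and Monodromy}

\begin{dfn}
Consider a sequence of mutations and elements of $\SL_2(\ZZ)$ leading from $\bw$ to $\bw'$. The composite $\phi$ of the corresponding maps of $M_\RR$ is a \emph{chart}, and the multiset $\bu=\phi^{-1}\bw'$ is a \emph{seed} of $\bw$. The quiver of $\bu$ is defined to be that of $\bw'$.
\end{dfn}

Replacing a subconfiguration of $\bw$ by one of its own seeds gives a seed of $\bw$.

Suppose that a piecewise linear map has linear parts $\phi_-$ and $\phi_+$ just before and after the ray of $v$, in the anticlockwise direction. It has \emph{bend} $k$ at $v$ if $\phi_+=\phi_-\tau_v^{-k}$. Bends add under composition, and $\mu_w$ has bend $\pm1$ at $\pm w$. The bends of a chart are therefore given by the formal difference $\bw-\bu$, so a seed determines its chart up to $\SL_2(\ZZ)$.

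When $\bw=\bw_P$ we write $h=h_P$. A seed then determines a polygon in the class of $P$, and by \eqref{eq:vol} its volume is $\Vol(\bu)=\sum h(u_i)^2+\rho$. We call $H(\bu)=\max h(u_i)$ the \emph{height} of $\bu$.

Let $\widetilde M$ be the universal cover of $M_\RR\setminus0$, whose points we compare by their angles. Let $\widetilde G$ be the group of lifts of elements of $\SL_2(\ZZ)$, ordered pointwise, and let $z\in\widetilde G$ be the rotation by $\pi$. We lift $\tau_w$ so that it fixes the lifts of $w$. Then $1\le\tau_w^k<z$ for $k\ge0$, so deleting factors from a product of such elements can only decrease it. The group $\widetilde G$ is the braid group on three strands, and its degree homomorphism takes the value $1$ on each $\tau_w$ and $6$ on $z$.

Fix an irrational base ray, and number the vectors of any configuration or seed anticlockwise from it. The \emph{developing map} $\delta=\delta_\bw\colon\widetilde M\to\widetilde M$ is the identity near the base ray and has bends $\bw$. The \emph{monodromy} is $A=\tau_{w_n}\cdots\tau_{w_1}$. They satisfy
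\begin{equation}\label{eq:deck}
\delta z^2=z^2A^{-1}\delta.
\end{equation}
A \emph{Hurwitz move} replaces adjacent entries $(x,y)$ of a sequence by $(xyx^{-1},x)$, or conversely.

\begin{lem}\label{lem:hurwitz}
Let $\bu$ be a seed whose chart $\phi$ is the identity near the base ray, and let $\bw'=\phi\bu$. Then $\delta_\bw=\delta_{\bw'}\phi$. Both $(\tau_{w'_n},\dots,\tau_{w'_1})$ and $(\tau_{\delta u_1},\dots,\tau_{\delta u_n})$ are obtained from $(\tau_{w_n},\dots,\tau_{w_1})$ by Hurwitz moves. Moreover, the monodromy of a $T$-polygon has trace $2$.
\end{lem}
\begin{proof}
The maps $\delta_\bw$ and $\delta_{\bw'}\phi$ have the same bends. A mutation at $w$, normalised at the base ray, moves $\tau_w$ past the factors in the half-plane not containing that ray, and conjugates them. This gives the first sequence. The second follows from $\delta u_i=\tau_{w'_1}^{-1}\cdots\tau_{w'_{i-1}}^{-1}w'_i$.

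For a $T$-polygon, take consecutive generators $v_-+v_+=av$ of a smooth refinement of the normal fan, and let $m$ be the multiplicity of $v$ in $\bw_P$. The face with normal $v$ has length $mh(v)$, so $h(v_-)+h(v_+)=(a+m)h(v)$. Also $\delta v_-+\delta v_+=(a+m)\delta v$. Thus $h\circ\delta^{-1}$ is a non-zero linear form, and it is $A$-invariant by \eqref{eq:deck}.
\end{proof}

The next two lemmas are close to results of Mandel~\cite{Mandel}. We prove them in the form we need.

\begin{lem}\label{lem:dichotomy}
Let $\bv\subseteq\bw_P$, and suppose that $\bv\ne\bw_P$ or $\rho>0$. Then $\bv$ is octahedral or is equivalent to an acyclic configuration.
\end{lem}
\begin{proof}
Take the toric surface of a smooth refinement of the normal fan of $P$, and blow up a very general point on the divisor of each vector of $\bv$. The resulting pair $(Y,D)$ has no $(-2)$-curve disjoint from $D$ \cite{GHK2}, so each negative curve not contained in $D$ is a $(-1)$-curve meeting $D$ once. The divisor $\sum h(v)D_v$ has square $\Vol(P)-\sum_{v\in\bv}h(v)^2>0$, so $D$ is not negative semi-definite. By Theorem~\ref{thm:HK} it is enough to find one suitable toric model.

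Contract $(-1)$-curves in $D$ for as long as possible. If $D$ is still reducible, some component has non-negative square. Otherwise $Y$ is a del~Pezzo surface of degree $D^2$. If this degree is at least $4$, blowing up the node produces a component of non-negative square. Leaving aside degrees below $4$, further corner blow-ups bring us to one of two cases.

Suppose first that $D$ has at least three components, one of which, $F$, has $F^2=0$. Then $F$ is a fibre of a ruling and its neighbours are sections. After a corner blow-up we may assume that the remaining components form a non-empty chain, which lies in a fibre. Contracting components of reducible fibres outside $D$, one at a time, gives a toric model with no centre on $F$. Its configuration lies in a closed half-plane. Mutating at all the vectors on one boundary ray makes it acyclic.

Suppose next that $D=F+F'$, with $F^2=0$ and $F'^2=-b\le0$. The ruling has $8-D^2=4+b$ singular fibres, each consisting of two $(-1)$-curves meeting $F'$. Contract a curve in each of $b$ such fibres, and blow up a corner. The result is a smooth cubic surface with a triangle of lines. This is $\PP^2$ blown up at two points on each coordinate line, so $\bv$ is octahedral.

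A del~Pezzo surface of degree $4$ falls under the second case. One of smaller degree is a blow-up of it at smooth points of $D$, which only adds vectors to the configuration.
\end{proof}

\begin{lem}\label{lem:symmetry}
\leavevmode
\begin{enumerate}
\item Let $\bw$ be equivalent to an acyclic configuration. Then $Ax<zx$ for some $x$. The map $\gamma=\delta^{-1}z^{-1}A\delta$ descends to a chart from $\bw$ to itself, and so permutes the seeds and preserves their quivers.
\item If in addition some $|b_{ij}|\ge2$, then $\|\gamma^tx\|\asymp\|A^t\delta x\|$, uniformly for $t\in\ZZ$ and for $x$ within one turn of the base ray. If some $|b_{ij}|\ge3$, then $A$ is hyperbolic.
\item If $\bw$ is equivalent to $\bo$, then $A=z$ and $\delta^{-1}g\delta$ permutes the seeds for every $g\in\widetilde G$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $Ax\le zx$ for some $x$. Then $A<z^2$ everywhere, so $\delta$ is bijective by \eqref{eq:deck}. If $g$ commutes with $A$, then $\gamma_g=\delta^{-1}g\delta$ descends to $M_\RR$ and has bends $\bw-\gamma_g^{-1}\bw$. It is therefore a chart from $\bw$ to itself as soon as $\gamma_g^{-1}\bw$ is a seed. By Lemma~\ref{lem:hurwitz} we may replace $\bw$ by an equivalent configuration.

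(i) Let $\bw$ be acyclic. Then $\delta$ is linear on a sector of angle greater than $\pi$, and \eqref{eq:deck} gives $Ax<zx$ for some $x$. Mutate at $w_1,\dots,w_n$ in turn. At each step the open half-plane clockwise from the mutated vector contains no vector of the current configuration, so the developed vector $x$ is replaced by $z^{-1}x$. Hence $\gamma_z^{-1}\bw$ is a seed. Finally $\gamma=\gamma_z$ on $M_\RR$, by \eqref{eq:deck}.

(ii) For $i<j$ we have $1\le\tau_{w_j}\tau_{w_i}\le A<z^2$, and $\tau_{w_j}\tau_{w_i}$ has trace $2-b_{ij}^2$. So $A$ advances some angle by at least $\pi$, and by more than $\pi$ if $|b_{ij}|\ge3$. With (i), this shows that $z^{-1}A$ fixes an angle, and that it is hyperbolic in the second case. Its orbits thus stay in a bounded range of angles, on which $\delta$ distorts norms boundedly.

(iii) For $\bo$ the three rays develop to a Farey triangle, and one turn develops to the angle $\pi$. Hence $A=z$. Mutating at both copies of a vector returns a translate of $\bo$ and flips the triangle across the opposite side. Every Farey triangle therefore arises from a seed.
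\end{proof}

Apply any Hurwitz moves and any simultaneous conjugation to $(\tau_{w_n},\dots,\tau_{w_1})$. A non-empty string of consecutive entries of the result is called a \emph{block}. This notion does not depend on the base ray, since cyclic permutations are obtained in this way.

\begin{lem}\label{lem:blocks}
Suppose that $\bw_P$ is not octahedral, and that a block has product $z^j\tau_v^k$.
\begin{enumerate}
\item Either $j=0$ and every entry of the block is $\tau_v$, or $j\ge1$ and $k<0$.
\item If $j\ge1$ and $\bw_P$ is acyclic, then $Q_P$ has an extended Dynkin full subquiver. Any such subquiver mutates to one with a double arrow.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Evaluating at $v$ shows that $j\ge0$, and that every entry fixes $v$ if $j=0$. Suppose that $j\ge1$ and $k\ge0$. Then $A\ge z$. By Lemmas~\ref{lem:dichotomy} and~\ref{lem:symmetry} and Example~\ref{eg:T}, $P$ is a $T$-polygon with $n\le7$. The block has $6j+k$ entries, so $A$ is conjugate to $z$ or $z\tau_v$. Its trace is then $-2$, contrary to Lemma~\ref{lem:hurwitz}.

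(ii) We have $j=1$, since otherwise $A\ge z$. Let $\alpha_1,\dots,\alpha_n$ be the simple roots of $Q_P$, let $\chi$ be its Euler form, and let $(x,y)=\chi(x,y)+\chi(y,x)$. Define $p\colon\ZZ^n\to M$ by $p\alpha_i=w_i$, so that $\chi(x,y)-\chi(y,x)=-px\wedge py$.

Every sequence $(\tau_{v_n},\dots,\tau_{v_1})$ obtained by Hurwitz moves lifts to a basis of real roots $\beta_i$, with $p\beta_i=v_i$ and $\chi(\beta_m,\beta_i)=0$ for $i<m$. Indeed, a move lifts to $(\beta_i,\beta_{i+1})\mapsto(\beta_{i+1},s_{\beta_{i+1}}\beta_i)$ or its inverse. In particular
\begin{equation}\label{eq:roots}
(\beta_i,\beta_m)=-v_i\wedge v_m\qquad(i<m).
\end{equation}
Let the block have indices $a\le i\le b$. Put $x_{a-1}=v$ and $x_i=\tau_{v_i}x_{i-1}=x_{i-1}+c_iv_i$, so that $x_b=-v$. Then $\eta=\sum c_i\beta_i$ is non-zero, and for $a\le m\le b$
\[
(\eta,\beta_m)=2c_m-(x_{m-1}-v)\wedge v_m+(-v-x_m)\wedge v_m=0.
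\]
In suitable real coordinates $w_i=y_i(s_i,1)$ with $y_i>0$, so $|b_{im}|=y_iy_m|s_i-s_m|$. The kernel $|s-s'|$ is conditionally negative semi-definite. Hence $(\ ,\ )$ is positive definite on the hyperplane $\{\sum t_i\alpha_i:\sum t_iy_i=0\}$. On the span of $\beta_a,\dots,\beta_b$ it is therefore positive semi-definite with radical $\RR\eta$.

The reflections in $\beta_a,\dots,\beta_b$ generate an infinite group on this span, since they fix $\eta$. Their orbits of roots are finite modulo $\RR\eta$. So for some $\beta$, the vector $\beta+t\eta$ is a root for an unbounded set of $t$. It follows that the coordinates of each Weyl translate of $\eta$ have a single sign.

We now argue as in \cite[Chapters~4 and~5]{Kac}. Among the translates of $\pm\eta$, take a non-negative one $\eta'$ with least coordinate sum. It is isotropic, so is not a multiple of a simple root, and minimality gives $(\eta',\alpha_i)\le0$ for all $i$. Isotropy forces equality on the support of $\eta'$. Each component of that support is thus an extended Dynkin diagram.

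The form of such a diagram is semi-definite, so \eqref{eq:roots} gives $|b_{im}|\le2$ throughout the class of the corresponding subconfiguration. Equality occurs by Theorem~\ref{thm:quivers}(ii).
\end{proof}

\section{Words and Patterns}

From now on $\bw=\bw_P$ and $n\ge2$. Implied constants may depend on $P$. Fix a smooth refinement $\Sigma_0$ of the normal fan of $P$, and put
\[
L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad R=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad e=\begin{pmatrix}1\\1\end{pmatrix}.
\]
Note that $\tau_e=L^2S$. A \emph{run} of a word in $L$ and $R$ is a maximal string of equal letters. We disregard the finitely many seeds supported on rays of $\Sigma_0$.

\begin{lem}\label{lem:leading}
The vectors of a seed which are not on rays of $\Sigma_0$ lie in a single cone $\sigma$ of $\Sigma_0$. Identify $\sigma$ with the positive quadrant, and number these vectors $u_1,\dots,u_r$ anticlockwise. Then $u_i=W_ie$, where the words $W_i$ are all prefixes of one of them, $W=W_q$. Each non-empty $W_i$ ends at most two letters before the end of a run of $W$.
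\end{lem}
\begin{proof}
Let $\Sigma$ be the coarsest smooth refinement of $\Sigma_0$ containing the seed. It is obtained by repeatedly inserting the sum of two adjacent generators. The chart $\phi$ maps $\Sigma$ to a complete fan. If a new generator $v$ has multiplicity $m$ in the seed and neighbours $v_-+v_+=av$, then
\[
\phi v_-+\phi v_+=(a-m)\phi v.
\]
Call $v$ an \emph{ear} if $a=1$. An ear has $m\ge1$ by minimality, so the images of its two cones cover an angle of at least $\pi$. Ears are never adjacent. Two ears would therefore give four cones covering $2\pi$, with at least one cone left over. So there is only one ear, and the insertions follow a single Stern--Brocot path $W$.

Suppose that $W_i$ ends at least three letters before the end of the run containing its last letter. Then $u_i$ and its two neighbours have $a=2$, and their four cones differ from the cones of the ear. The corresponding numbers $a-m$ are at most $2,1,2$, so these four cones also cover at least $\pi$. This gives the same contradiction.
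\end{proof}

We call $u_q$ the \emph{leading vector}. Since $h$ is linear on $\sigma$, for all but finitely many seeds $u_q$ is the only vector attaining the height. Let $\ba=(a_1,\dots,a_\ell)$ be the run lengths of $W$. The larger entry of $We$ is the continuant $|W|:=K(a_1,\dots,a_\ell,1)$, and
\[
\Vol(\bu)^{1/2}\asymp H(\bu)\asymp|W|.
\]
Let $J$ be a set of indices. The coefficient of $\prod_{j\in J}a_j$ in this continuant is the product of the continuants of the complementary intervals. So, if $J$ has bounded size,
\begin{equation}\label{eq:continuant}
|W|\gg(3/2)^\ell\prod_{j\in J}a_j.
\end{equation}

The \emph{type} of a seed consists of $\sigma$ and the vectors on rays of $\Sigma_0$. There are finitely many types. Normalise the chart to be the identity just after $e_1$. Just before $e_2$ it then equals
\begin{equation}\label{eq:main}
C=\tau_{u_1}\cdots\tau_{u_r}\in\widetilde G.
\end{equation}
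The chart closes up after one turn, so $C$ depends only on the type, and $Ce_2<z^2e_1$. As $\delta$ is linear on $\sigma$ when the base ray lies outside it, the factors in \eqref{eq:main} form a block.

Let $\sigma_s$ be the image of $\sigma$ under the prefix of $W$ of length $s\ge0$. The $u_i$ in the interior of $\sigma_s$ are those for which $W_i$ has length at least $s$. They form a block, whose product we call $C_s$. Write $G=\PSL_2(\ZZ)$.

\begin{lem}\label{lem:moving}
\leavevmode
\begin{enumerate}
\item If some $C_s$ is trivial in $G$, then $C=z$.
\item Suppose that $C_s=z\tau_v^k$ with $k\le0$. Let $g$ be a power of $\tau_v^k$ if $k<0$, and any element of $\SL_2(\ZZ)$ if $k=0$. If $g$ keeps the $u_i$ interior to $\sigma_s$ in the interior of $\sigma_s$, then applying it to them gives another seed.
\item The multisets $\{u_1,\dots,u_r\}$ with $C=z$ lie in finitely many $\SL_2(\ZZ)$-orbits.
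\end{enumerate}
\end{lem}
\begin{proof}
(i) The element $C_s$ has positive degree and $C_se_2<z^2e_1$, so $C_s=z$. Suppose that some $u_i$ is not in the block, and let $a,b$ be the columns of $W_i$. Then $\tau_{u_i}b=za$. Hence $Ce_2\ge z\tau_{u_i}b=z^2a\ge z^2e_1$, a contradiction.

(ii) Let $\bv$ be the image under $\phi$ of the vectors in question. The map $\delta_\bv\phi$ has no bend in the interior of $\sigma_s$, and we may normalise it to be the identity there. The monodromy of $\bv$ is then $C_s$. This has trace $-2$, so $\bv$ is not the whole configuration of a $T$-polygon, and Lemma~\ref{lem:dichotomy} applies.

Now $\bv$ has $6+k$ vectors. If $k<0$, it is therefore equivalent to an acyclic configuration. If $k=0$, Lemma~\ref{lem:symmetry}(i) rules this out, and it is equivalent to $\bo$. In both cases the claim follows from Lemma~\ref{lem:symmetry}.

(iii) Here the $u_i$ are the developed vectors of a configuration equivalent to $\bo$. Such a configuration generates $M$, so its quiver determines it up to $\SL_2(\ZZ)$. Apply Theorem~\ref{thm:quivers}(iv).
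\end{proof}

We next record how \eqref{eq:main} cancels. Identify $G$ with the oriented edges of the trivalent tree dual to the Farey tessellation, so that $gS$ is the reverse of $g$, and $gL$, $gR$ are the edges following $g$. A geodesic which spells a word $V$ spells the transpose $V^{\mathsf T}=SV^{-1}S$ when read backwards. Put
\[
p_i=\tau_{u_1}\cdots\tau_{u_{i-1}}W_i,\qquad p_i'=p_i\tau_e,\qquad p_0=p'_0=1,\qquad p_{r+1}=C.
\]
Then $\phi u_i=\pm p_ie$ and $p_{i+1}=p'_iW_i^{-1}W_{i+1}$, where $W_0$ and $W_{r+1}$ are empty. Join $p'_0,p_1,p'_1,\dots,p_{r+1},p'_0$ by geodesics. This closed path covers a finite subtree $\cS$. Its portions between $p'_i$ and $p_{i+1}$ spell $W$ twice: forwards for $i<q$, and backwards for $i\ge q$.

Call an edge of $\cS$ \emph{special} if it meets a branch point, or lies on one of the bounded portions $[p_i,p'_i]$ or $[p_{r+1},p'_0]$. There are $O(1)$ special edges. They are joined by $O(1)$ unbranched \emph{arcs}, which spell words $V_m$. The two readings of $W$ express it in two ways as a product of $O(1)$ letters and words $V_m$, $V_m^{\mathsf T}$. Since $\cS$ is a tree, we have:
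\begin{itemize}
\item[$(*)$] The relation read along the closed path remains true when the $V_m$ are replaced by arbitrary elements of a group containing $G$, and $V_m^{\mathsf T}$ by $SV_m^{-1}S$.
\end{itemize}

\begin{dfn}
The \emph{pattern} of a seed consists of:
\begin{itemize}
\item its type and the index $q$;
\item the planar tree $\cS$ with its closed path, each arc being regarded as one edge;
\item the first letter and the number of runs of each $V_m$;
\item for each $i$, the run of $W$ in which $W_i$ ends, and its distance from the end of that run.
\end{itemize}
\end{dfn}

A seed is determined by its pattern and by $\ba$. For a fixed pattern, the run lengths of the $V_m$ satisfy a linear system: the two expressions for $W$ have equal run lengths, and the $W_i$ end where prescribed. Let $\cA\subset\RR^\ell$ be the affine space of vectors $\ba$ given by the real solutions.

\begin{lem}\label{lem:patterns}
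\leavevmode
\begin{enumerate}
\item There are $O(\ell^{2n-3})$ patterns in which $W$ has at most $\ell$ runs.
\item If $n\ge3$ and $B$ is fixed, only $O_B(\ell^{2n-4})$ of them contain a seed with $|b_{ij}|<B$ for some $i\ne j$.
\item If $C\ne z$, the pattern determines a partition of the runs of $W$, with $O(1)$ singletons, such that runs in the same part have equal length.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $r=1$ the type determines the seed, so let $r\ge2$. Write $W=W_{q-1}U=W_{q+1}U'$. Then $p_{q+1}=p'_{q-1}UL^2U'^{\mathsf T}S$, so $p_q$ lies on the geodesic from $p'_{q-1}$ to $p_{q+1}$. Up to a bounded number of edges, $\cS$ is therefore spanned by the $r$ points $p_i$ with $0\le i\le r$ and $i\ne q$. These points and the branch points cut it into at most $2r-3$ segments, each with $O(\ell)$ runs.

Let $d(i,j)$ be the number of runs between $p_i$ and $p_j$. It is additive along geodesics up to $O(1)$, and
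\begin{equation}\label{eq:balance}
\sum_{i<q}d(i,i+1)=\sum_{i\ge q}d(i,i+1)+O(1).
\end{equation}
This relation locates $p_q$ to within $O(1)$ runs. So the numbers of runs in the segments determine the pattern up to $O(1)$ choices.

(ii) We may assume that $r=n$ and that there are $2n-3$ segments, so that all $n$ points are leaves. If $|b_{ij}|<B$, then $p_i^{-1}p_j$ lies in one of finitely many double cosets of $\langle\tau_e\rangle$. Hence $d(i,j)=O_B(1)$. Unless $\{i,j\}=\{q,q\pm1\}$, this bounds the number of runs in a segment. In the remaining case \eqref{eq:balance} becomes a linear relation, up to $O_B(1)$, among the segments. It is non-trivial, because the segment at a leaf $p_m$ with $m\notin\{0,i,j\}$ has coefficient $\pm2$.

(iii) All but $O(1)$ runs of $W$ are interior runs of an arc in the first reading. The closed path crosses that arc again, which identifies the run with a run of $W$ of the same length. If the identification reverses direction, it fixes at most one run of the arc. If it preserves direction and fixes a run, then the two readings reach the same oriented edge after the same number $s$ of letters. This says that $C_s$ is trivial in $G$, which Lemma~\ref{lem:moving}(i) excludes.
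\end{proof}

Consider a run of $W$ which begins at the $s$th letter. One column $v$ of the prefix matrix is unchanged throughout the run; we call it the \emph{pivot}. Distinct runs have distinct pivots. Lengthening the run by $t$ applies $\tau_v^{\pm t}$ to the $u_i$ interior to $\sigma_s$, and fixes the others. We call the run \emph{loose} if $C_s$ commutes with $\tau_v$.

\begin{lem}\label{lem:dimension}
Suppose that $\bw$ is not octahedral.
\begin{enumerate}
\item Every pattern has $\dim\cA\le2n$.
\item If $\cA$ is parallel to the $j$th coordinate axis, then the $j$th run is loose. A seed has at most one loose run, and for that run $C_s=z\tau_v^k$ with $k<0$.
\item If $\bw$ is acyclic and its class has no double arrow, then every $\cA$ is a point, and the runs of $W$ are bounded independently of the seed.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a seed and let $d=\dim\cA$. Choose integer solutions of the linear system depending affinely on $t\in\ZZ^d$, such that $t=0$ gives the seed and $t\mapsto\ba(t)$ is injective. Form the amalgam
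\[
\widehat G=G*_{\langle L\rangle}\bigl(\langle L\rangle\times\ZZ^d\bigr).
\]
Regard the second factor as the group of symbols $L^f$, for integral affine functions $f$ of $t$. Define $R^f$ and $\tau_v^f$ by conjugation. Each $t$ gives an evaluation $\widehat G\to G$. By $(*)$, the elements $x_i=W_i(t)\tau_eW_i(t)^{-1}$ of $\widehat G$ have product $C$.

The $x_i$ thus define an action of the fundamental group of a disc with $r$ holes on the Bass--Serre tree, in which each boundary loop fixes a vertex of the form $gG$. Choose an equivariant map from the universal cover to the tree which sends the boundary components to these vertices and is transverse to the midpoints of edges. The preimage of the midpoints descends to finitely many disjoint simple closed curves. After Hurwitz moves on the $x_i$, we may assume that the paths from the base point to the holes cross each curve at most once, and that paths crossing the same curve run parallel until they have done so. The holes inside any curve then form a block.

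Follow the path to the $i$th hole. Its image visits vertices $g_0G,g_1G,\dots$, separated by vertices of the other kind. Here $g_0=1$, and we normalise each $g_m$ to evaluate to $1$ at $t=0$. Then
\[
g_m=g_{m-1}\tau_v^f,
\]
where the primitive vector $v$ and the linear form $f$ depend only on the curve just crossed. The loop along that curve fixes the corresponding edge of the tree. So at $t=0$ the enclosed block has product in $\langle\tau_v\rangle\subset G$. At the last vertex we have $x_i=g_mx_i(0)g_m^{-1}$.

Note also that if $t\ne0$, then $x_q$ in the original sequence cannot be constant along the multiples of $t$. Indeed, along that line the continuant is a polynomial whose degree is the number of varying runs, by the observation before \eqref{eq:continuant}.

(i) By Lemma~\ref{lem:blocks}(i) no block has trivial product in $G$. So curves enclosing the same holes have the same $\pm v$, and we may add their forms $f$. The enclosed sets are nested or disjoint, so there are at most $2r-1$ of them. The $x_i$ therefore depend on $t$ through at most $2r-1$ linear forms, and $d\le2r-1$.

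(ii) Equation \eqref{eq:main} holds on $\cA$ as a polynomial identity of matrices. If $a_j$ can be varied alone, then $C_s$ commutes with $\tau_v$.

For a loose run write $C_s=z^m\tau_v^k$. The pivot lies on the boundary of $\sigma_s$, so no entry of the block is $\tau_v$. By Lemma~\ref{lem:blocks}(i), $m\ge1$ and $k<0$. Since $C_sv\le Ce_2<z^2v$, we have $m=1$. If a later run, with data $s'$ and $v'$, were also loose, we would obtain the contradiction
\[
zv'=C_{s'}v'\le C_sv'<zv'.
\]

(iii) By Lemma~\ref{lem:blocks}, each entry of an enclosed block equals the relevant $\tau_v$. So $g_m$ commutes with $x_i(0)$, all the $x_i$ are constant, and $d=0$.

All but $O(1)$ equations of the linear system equate two unknowns. After making these identifications we are left with $O(1)$ equations, each with $O(1)$ terms and bounded integer coefficients. Each $a_j$ is an expression of the same kind, and it is determined by these equations. Only finitely many values can arise.
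\end{proof}

\section{Growth Classification}

\begin{thm}\label{thm:main}
Let $P$ be a Fano polygon, and let $n$ be the number of vertices of $Q_P$. There is a constant $c_P>0$ such that the following holds as $X\to\infty$.
\begin{enumerate}
\item If $Q_P$ has mutation type $A_1^n$, $A_2$, $A_3$ or $D_4$, then $\cN_P(X)\to c_P$.
\item If $P$ is mutation equivalent to the polygon of $\PP^2$, then $\cN_P(X)\sim c_P(\log X)^2$.
\item If some quiver in the class of $Q_P$ has the oriented octahedron as a full subquiver, then $\cN_P(X)\sim c_PX$.
\item If none does, but some quiver in the class has a double arrow, then $\cN_P(X)\sim c_PX^{1/2}$.
\item In every other case $\cN_P(X)\sim c_P(\log X)^{2n-3}$.
\end{enumerate}
\end{thm}

\begin{rem}
An octahedral configuration has $A\ge z$. If moreover $n\le7$, then $A$ has trace $-2$. So $T$-polygons with $4\le n\le7$ fall under (iv), and those with $n\ge8$ under (iii).

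If $\bw_P$ is acyclic then (iii) cannot occur, and (iv) occurs exactly when $Q_P$ has an extended Dynkin full subquiver. This follows from Lemma~\ref{lem:blocks}, since a double arrow gives a block with product $z\tau_v^{-4}$.
\end{rem}

\begin{eg}
The polygon of $\PP(1,1,3)$ has vertices $(1,0)$, $(0,1)$, $(-1,-3)$. Its quiver has two vertices and five arrows, so the rate is $\log X$. Adding the vertex $(1,1)$ gives the acyclic configuration $(-1,0)$, $(0,-1)$, $(4,-1)$, with arrow multiplicities $1,1,4$. The rate is now $(\log X)^3$.
\end{eg}

For case (v) we first solve a model problem. A \emph{state} is a linear order on $n\ge3$ labels, together with an \emph{apex} $q$ which is neither first nor last. The \emph{move} at $k\ne q$ transfers $q$ to the end of the order lying beyond $k$, and makes $k$ the apex.

Place the labels in order around a convex polygon. A chord $[ij]$ \emph{straddles} if $i<q<j$. The other chords are the sides and diagonals of two polygons, with vertices $i\le q$ and $i\ge q$ respectively. A \emph{diagram} is a non-negative combination of pairwise non-crossing chords of these two polygons. Let $\xi_0$ be the sum of their perimeters, where a polygon with two vertices contributes its chord twice.

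For the move at $k$, let $k^*$ be the linear map from new diagrams to old ones which replaces each chord $[ij]$ straddling the old apex by $[iq]+[qj]$. Directly from the definitions,
\begin{equation}\label{eq:perimeter}
k^*\xi_0=\xi_0+2[qk].
\end{equation}
Composing these maps defines $\omega^*$ for any finite sequence of moves $\omega$. Given positive weights $\beta_{ij}$ on the non-straddling chords, put
\[
c(\beta)=\sum_\Delta\prod_{[ij]\in\Delta}\beta_{ij}^{-1}.
\]
Here $\Delta$ runs over the maximal non-crossing sets of such chords, each of which has $2n-4$ elements.

\begin{lem}\label{lem:model}
There is a constant $\kappa>0$, depending only on $n$, such that
\[
\#\{\omega:\langle\omega^*\xi_0,\beta\rangle\le T\}\sim\kappa\,c(\beta)\,T^{2n-4}.
\]
\end{lem}
\begin{proof}
Puncture the plane just outside each vertex of the polygon. At each vertex, merge the chords into one branch which ends in a loop around the puncture. This turns each $\Delta$ into a train track on the sphere with $n+1$ punctures, whose complementary regions are trigons and once-punctured monogons.

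Its integral measures are the integral diagrams with even weight at each vertex, which form a lattice of index $2^{n-1}$. In the corresponding multicurve, the strands at a vertex are joined by nested turns around the puncture. Distinct diagrams give distinct multicurves: there is no bigon with the rays from the punctures to infinity, and cutting along these rays recovers the diagram.

Call a diagram \emph{good} if all the sides of both polygons have positive weight, and it gives a single curve enclosing exactly $n-1$ punctures. By Theorem~\ref{thm:equi}(i), it suffices to show that $\omega\mapsto\omega^*\xi_0$ is a bijection onto the good diagrams.

The diagram $\xi_0$ is good, its curve enclosing every puncture except $q$. The map $k^*$ is induced by the homeomorphism which pushes the puncture $q$ across the polygon to its old place, dragging the straddling chords with it. So $k^*$ is injective, and by \eqref{eq:perimeter} it preserves goodness.

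Conversely let $\xi$ be good. Let $m_-$ and $m_+$ be the weights of the chords joining $q$ to smaller and to larger labels. By symmetry assume that $m_-\le m_+$. The curve joins each strand $[iq]$ with $i<q$ to a strand $[qj]$ with $j>q$. Replace each such pair by $[ij]$, and transfer $q$ to the last place. This reverses the push, and gives a non-crossing system $\xi'$ of smaller total weight.

If $m_-=m_+$, then $\xi'$ does not meet $q$. It is then the round curve about the other punctures, so $\xi=\xi_0$. Otherwise let $k$ be the least label joined to $q$ in $\xi'$. No chord of $\xi'$ straddles $k$, and $\xi=k^*\xi'$.

We claim that $\xi'$ is good. Its support is a connected graph on all the labels, with $k$ as a cut vertex. Let $b\ge2$ be the number of its $2$-connected components, bridges included. In the associated track, give each complementary region an index equal to its Euler characteristic minus half its number of cusps. All the indices are negative. The region containing infinity has $b-1$ cusps, and so has index $-(b-1)/2$.

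The outside of the curve is a union of regions, joined along pairs of cusps. Its Euler characteristic, which is $-1$, is therefore the sum of their indices. It contains the region at infinity and a punctured monogon of index $-1/2$. Hence $b=2$, and the support contains every side of both polygons. This proves the claim.

The pair $(k,\xi')$ is the only one with $\xi=k^*\xi'$ and $\xi'$ good. Indeed, for $k>q$ a good $\xi'$ contains $[kq]$, which forces $m_+>m_-$ and identifies $k$ as above; the case $k<q$ is symmetric. Induction on the total weight completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Case (i) is Theorem~\ref{thm:quivers}(i). In case (ii) the polygons are those of $\PP(a^2,b^2,c^2)$ for Markov triples $(a,b,c)$, with volume $a^2+b^2+c^2$ \cite{AK2}. The number of triples with entries at most $x$ is asymptotic to a positive multiple of $(\log x)^2$ \cite{Zagier}.

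In the other cases we may count seeds instead of polygons. To see this, let $\Gamma$ be the group of maps of $M_\RR$ given by sequences of mutations and elements of $\GL_2(\ZZ)$ leading from $P$ to itself. Its orbits on seeds are the isomorphism classes of polygons. It preserves $h$, so it acts by dihedral symmetries on each finite, cyclically ordered set of primitive vectors with $h\le T$. Hence $\Gamma$ is finite, and each non-trivial element fixes at most two primitive vectors. The stabiliser of a seed of large height fixes its leading vector, so only finitely many seeds have a non-trivial stabiliser. Thus
\[
\cN_P(X)=|\Gamma|^{-1}\#\{\bu:\Vol(\bu)\le X\}+O(1).
\]

\proofsection{The octahedral case}
We may assume that $\bw\supseteq\bo$. By Lemma~\ref{lem:symmetry}(iii), applied to $\bo$, each Farey triangle gives a seed whose height is comparable to the size of the triangle. So there are $\gg X$ seeds of volume at most $X$.

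Consider a pattern with $C\ne z$, and put $f(a)=(a+1)/\sqrt2$. Since $ab+1\ge f(a)f(b)$, grouping the runs in consecutive pairs gives $|W|\ge\prod f(a_j)$. Now $\sum_af(a)^{-3/2}$ converges, and
\[
\sum_{a\ge1}f(a)^{-3}=2\sqrt2\,(\zeta(3)-1)<0.6.
\]
Hence $\sum_af(a)^{-3m/2}\le0.6^{m/2}$ for $m\ge2$. By Lemma~\ref{lem:patterns}(iii), the sum of $|W|^{-3/2}$ over the seeds of the pattern is $O(0.6^{\ell/2})$. By Lemma~\ref{lem:patterns}(i), the sum over all such patterns converges. So only $O(X^{3/4})$ of these seeds have volume at most $X$.

Consider next a type with $C=z$. By Lemma~\ref{lem:moving}, its seeds fall into finitely many disjoint sets. Each set is parametrised by those $g\in\SL_2(\ZZ)$ which send a fixed spanning multiset $\{u_1,\dots,u_6\}$ into the interior of $\sigma$. The region of real matrices
\[
\Bigl\{g: gu_i\in\operatorname{int}\sigma\text{ for all }i,\ \sum h(gu_i)^2\le1\Bigr\}
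\]
is bounded, and its boundary is a null set in the cone of rank one matrices. By Theorem~\ref{thm:equi}(ii) the number of seeds, divided by $X$, has a limit. This limit is positive by the first paragraph.

\proofsection{The case of a double arrow}
A pair with $|b_{ij}|=2$ has monodromy $z\tau_v^{-4}$. By Lemma~\ref{lem:symmetry}(ii) it gives distinct seeds, indexed by $t\in\ZZ$, of height comparable to $1+|t|$. So there are $\gg X^{1/2}$ seeds of volume at most $X$.

Group the seeds into \emph{families}, whose members differ only in the length of their loose run. A seed with no loose run is a family by itself. By Lemmas~\ref{lem:dimension}(ii) and~\ref{lem:moving}(ii), the set of lengths occurring in a family is eventually periodic. The volume is a quadratic polynomial in the length. So each family $F$ has $c_FX^{1/2}+O_F(1)$ members of volume at most $X$, for some $c_F\ge0$. By dominated convergence, it remains to bound these numbers by $\epsilon_FX^{1/2}$, where $\sum\epsilon_F<\infty$.

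Fix a pattern. Let $j_0$ be the index of the coordinate axis parallel to $\cA$. If there is none, omit $j_0$ below and read $a_{j_0}$ as $1$. Sort the seeds according to an index $j_1\ne j_0$ for which $a_{j_1}$ is largest. (If $j_0$ is the only index, the required bound is immediate.) The $j_1$th axis is not parallel to $\cA$. So there is a set $J\not\ni j_1$ of at most $2n$ coordinates which determine a point of $\cA$, and necessarily $j_0\in J$.

Let $m$ be the product of the $a_j$ with $j\in J\setminus\{j_0\}$. Then $a_{j_1}\ge m^{1/(2n)}$, so \eqref{eq:continuant} gives
\[
a_{j_0}\ll X^{1/2}\,(2/3)^\ell\,m^{-1-1/(2n)}.
\]
Fix the pattern, $j_1$, and the $a_j$ with $j\in J\setminus\{j_0\}$. The seeds with these data lie in one family, and the right-hand side bounds the number of them with volume at most $X$. By Lemma~\ref{lem:patterns}(i), the coefficients of $X^{1/2}$ have a finite sum over all the data. This proves (iv).

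\proofsection{The logarithmic case}
By Example~\ref{eg:T} and Lemma~\ref{lem:dichotomy} we may assume that $\bw$ is acyclic. By Theorem~\ref{thm:quivers} some quiver in its class has an entry $|b_{ij}|\ge3$. So $A$ is hyperbolic, with spectral radius $\lambda>1$. By Lemma~\ref{lem:symmetry},
\begin{equation}\label{eq:orbit}
\log H(\gamma^t\bu)=|t|\log\lambda+O_\bu(1).
\end{equation}
Let $\nu(T)$ be the number of seeds with $\log H(\bu)\le T$. As $\log\Vol=2\log H+O(1)$, we must show that $\nu(T)/T^{2n-3}$ has a positive limit. If $n=2$, the seeds form at most two orbits of $\gamma$, and \eqref{eq:orbit} suffices. Let $n\ge3$.

Fix a large number $B$, and call a seed \emph{large} if $|b_{ij}|\ge B$ for all $i\ne j$. Each pattern contains one seed, by Lemma~\ref{lem:dimension}(iii), and $\ell\ll T$ by \eqref{eq:continuant}. So Lemma~\ref{lem:patterns} gives $\nu(T)\ll T^{2n-3}$, and only $O_B(T^{2n-4})$ of these seeds are not large.

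Large seeds exist. Let $\bv$ be a subconfiguration, of a configuration in the class, with an entry of size at least $3$. Let $w$ be a further vector. By Lemmas~\ref{lem:dichotomy} and~\ref{lem:symmetry}, mutations within $\bv$ can restore $\bv$ while replacing $w$ by $\gamma_\bv^tw$, where $\gamma_\bv$ is the map $\gamma$ for $\bv$. As $t\to\infty$ this vector tends to infinity, with an irrational limiting direction. Its determinants with the vectors of $\bv$ therefore all tend to infinity. Use this once to obtain a pair with entry at least $B$. Then start from that pair and adjoin the other vectors one at a time.

\proofsection{Mutations of large seeds}
Let $w_1,\dots,w_n$ now denote the configuration of a seed. For any primitive $v$ not parallel to $w_i$ or $w_j$,
\begin{equation}\label{eq:triangle}
|w_i\wedge w_j|\ll|w_i\wedge v|\,|w_j\wedge v|.
\end{equation}
Indeed, each vector is $\pm pe$, where $p$ is one of the $p_i$ or belongs to a fixed finite set. By Lemma~\ref{lem:dimension}(iii), the geodesics between these edges have bounded runs. Move $v$ to the cusp $\infty$. The ratio of the two sides of \eqref{eq:triangle} is then the distance between two rational numbers, and the geodesic contains a run of at least that length minus $O(1)$.

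Take $B$ so large that the leading vector of every large seed exists and attains its height. By Theorem~\ref{thm:quivers}(iii) we may also assume that no large seed has an acyclic quiver. In a large seed the leading vector has multiplicity one, so its two cones map onto a half-plane. We can therefore choose coordinates and renumber so that the leading vector becomes $w_q=(0,1)$, and the others are $w_i=(x_i,-y_i)$ with $y_i\ge1$, in anticlockwise order. Both signs of $x_i$ occur. We number so that $x_i<0$ for $i<q$ and $x_i>0$ for $i>q$. This defines a state.

For a straddling pair we have $|b_{ij}|=|x_i|y_j+x_jy_i$, which exceeds both $|b_{iq}|=|x_i|$ and $|b_{qj}|=x_j$. So the quiver determines the apex, as the vertex opposite the heaviest side of any oriented triangle. Taking $v=e_1$ in \eqref{eq:triangle} gives $x_j\ll y_j$. Combining this with the case $v=w_q$, we obtain
\begin{equation}\label{eq:straddle}
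|b_{ij}|\asymp|b_{iq}b_{qj}|\qquad(i<q<j).
\end{equation}

Mutate at $k\ne q$; by symmetry let $k>q$. Apart from signs, only the entries which straddle $k$ after the move at $k$ are changed. They become $w_i\wedge w_j+|b_{ik}b_{kj}|$. The first term is negative only if $j=q$ and $i<q$, and then its absolute value is less than $|b_{ik}|$. So the new seed is large.

Write $h'$ for the function $h_{P'}$ of the polygon before this mutation, so that $H=h'(w_q)$. The new vector has height $h'(-w_k)$. The edge with normal $w_q$ has length at least $H$, so $h'(w_k)+h'(-w_k)\ge|b_{qk}|H$. On the other hand,
\[
-|b_{1q}|w_k=|b_{1k}|w_q+|b_{qk}|w_1,
\]
so convexity and \eqref{eq:straddle} give $h'(-w_k)\ll|b_{qk}|H$. Hence $k$ is the new apex, the new state is given by the move at $k$, and the new height satisfies
\begin{equation}\label{eq:height}
H_{\mathrm{new}}\asymp|b_{qk}|\,H,\qquad H_{\mathrm{new}}>H.
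\end{equation}
Call the new seed a \emph{child}. Its parent is recovered by mutating at its apex. The large seeds thus form a forest, in which the descendants of a root correspond bijectively to the sequences of moves $\omega$.

\proofsection{Summing over the forest}
Let $\bu$ be a root, put $\beta_{ij}=\log|b_{ij}|$, and let $\epsilon=1/\log B$. The constants in \eqref{eq:straddle} and \eqref{eq:height} do not depend on $B$. Consider a non-straddling chord $[ij]$ of the descendant $\omega\bu$. Pulling it back to $\bu$ incurs an error $O(1)$ in $\log|b_{ij}|$ each time a chord is split in two, and each of the resulting chords has weight at least $\log B$. So in $\omega\bu$ we have $\log|b_{ij}|=(1+O(\epsilon))\langle\omega^*[ij],\beta\rangle$. Summing the logarithm of \eqref{eq:height} along $\omega$, and using \eqref{eq:perimeter}, gives
\begin{equation}\label{eq:descendant}
\log H(\omega\bu)=\log H(\bu)+\tfrac12(1+O(\epsilon))\,\langle\omega^*\xi_0-\xi_0,\beta\rangle.
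\end{equation}

The map $\gamma$ preserves quivers, so it permutes the roots. For an orbit $O$ of roots, with weights $\beta_O$, let $\nu_O(T)$ count the descendants with $\log H\le T$. By \eqref{eq:orbit}, \eqref{eq:descendant} and Lemma~\ref{lem:model}, the upper and lower limits of $\nu_O(T)/T^{2n-3}$ are both of the form
\[
(1+O(\epsilon))\,\kappa'c(\beta_O),\qquad\kappa'=\frac{2^{2n-3}\kappa}{(2n-3)\log\lambda}.
\]
Since $\nu(T)\ll T^{2n-3}$, the sum $s_B=\sum_Oc(\beta_O)$ is finite. It is positive because large seeds exist.

We claim that $\nu_O(T)\ll c(\beta_O)T^{2n-3}$ for $T\ge1$, uniformly in $O$. An $A$-orbit of non-zero integer vectors has $O(T)$ points of norm $O(\exp T)$, uniformly in the orbit. So by Lemma~\ref{lem:symmetry}(ii), only $O(T)$ roots in $O$ have $\log H\le T$. If there is such a root, then every $\beta_{ij}\ll T$, because $|b_{ij}|$ is at most the width of the polygon with respect to $w_i$, and so at most its volume. The diagrams $\omega^*\xi_0$ are distinct and integral. By \eqref{eq:descendant}, each root therefore contributes at most
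\[
\sum_\Delta\prod_{[ij]\in\Delta}\bigl(1+O(T)/\beta_{ij}\bigr)\ll c(\beta_O)\,T^{2n-4}
\]
descendants. This proves the claim.

By dominated convergence, the upper and lower limits of $\nu(T)/T^{2n-3}$ are both of the form $(1+O(\epsilon))\kappa's_B$. They are thus positive and finite, with ratio $1+O(1/\log B)$. They do not depend on $B$, so letting $B\to\infty$ shows that they are equal.
\end{proof}

\end{document}
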